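\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\calU{\mathcal U}
\def\calO{\mathcal O}
\def\frg{\mathfrak g}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\wtA{\widetilde A}
\def\ve{\varepsilon}
\def\th{\theta}
\def\la{\langle}
\def\ra{\rangle}
\def\Li{\operatorname{Li}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Res{\operatorname{Res}}
\def\sgn{\operatorname{sgn}}
\def\Ad{\operatorname{Ad}}
\def\Re{\operatorname{Re}}
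\def\SL{\mathrm{SL}}

\begin{document}

\title[The quadratic relation for Nahm sums and knots]{The quadratic relation for
the asymptotic series of Nahm sums and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Zagier proposed that the asymptotic series attached to the
parabolic representations of a hyperbolic knot satisfy the relation
$\sum_\sigma\Phi_\sigma(h)\Phi_\sigma(-h)=0$. We show that this is false. We give
a hyperbolic knot with 27 irreducible parabolic representations, all
nondegenerate, for which the constant term of the relation is nonzero for every
choice of the signs of the torsions. We also prove a corrected statement, to all
orders in $h$ and for every cusped hyperbolic 3-manifold: the relation holds for
a generic deformation of the gluing equations, so that its failure is measured
exactly by the solutions that go to infinity when the deformation is removed.
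\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

The behavior as $q\to1$ of a Nahm sum
$$
\sum_{n\in\Z_{\ge0}^N}\frac{q^{\frac12n^tAn+B\cdot n}}{(q)_{n_1}\cdots(q)_{n_N}}
$$
is described by a formal power series, which is built from the positive solution
of the equations $1-z_j=\prod_kz_k^{A_{jk}}$~\cite{GZ1}. The formula for this
series makes sense at every nondegenerate complex solution. Garoufalidis and
Zagier pointed out in~\cite{GZ1} that it then coincides with the formula by which
Dimofte and Garoufalidis~\cite{DG} attach a series to a solution of the gluing
equations of a hyperbolic knot. One obtains in this way series $\Phi_\sigma(h)$
indexed by the irreducible parabolic representations $\sigma$ of the knot group.
Up to sign and a common factor, $\Phi_\sigma(0)^{-2}$ is the adjoint Reidemeister
torsion $\tau_\sigma$. This was conjectured in~\cite{DG} and proved by Ming and
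Wu~\cite{MW}.

These series are the basic objects of the refined quantum modularityconjecture~\cite{GZ2} and of the conjectures on Stokes matrices in~\cite{GGM}.
One of the discoveries of~\cite{GZ2} is that they are not independent. In the
examples computed there they satisfy the \emph{quadratic relation}
\be
\label{eq.quad}
\sum_\sigma\Phi_\sigma(h)\,\Phi_\sigma(-h)\;=\;0\,,
\ee
which was put forward as a general property of hyperbolic knots. Its constant
term $\sum\pm1/\tau_\sigma=0$ is the parabolic analogue of a conjecture of Gang,
Kim and Yoon~\cite{GKY} on representations whose meridian has generic trace. That
conjecture was proved for two-bridge knots by Yoon~\cite{Yo}, using the global
residue theorem.

The purpose of this paper is to decide whether~\eqref{eq.quad} is true.
Theorem~\ref{thm.2} shows that it is not: it fails, already in the constant term,
for an explicit hyperbolic knot. Theorem~\ref{thm.1} gives the statement that does
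hold for all cusped hyperbolic 3-manifolds, and for a large class of Nahm
equations. It says that~\eqref{eq.quad} is true to all orders once the right hand
sides of the equations are made generic. Taken together, the two theorems show
that the parabolic representations are in general too small an index set for the
quadratic relation. Solutions at infinity, which are not representations of the
knot group, must also be counted.

Theorem~\ref{thm.1} is a quantum form of the Euler--Jacobi vanishing
theorem~\cite{Kh}. The idea of writing $\Phi(h)\Phi(-h)$ as a residue is found in
the work of Garoufalidis, Scholze, Wheeler and Zagier~\cite{GSWZ} and, in physical
terms, in the twisted index of Benini and Zaffaroni~\cite{BZ}. The proof of
Theorem~\ref{thm.2} uses tangle decompositions and a reduction modulo~2 of the
kind that goes back to Riley~\cite{Ri}. Flat connections at infinity were
proposed, for other reasons, by Gukov and Putrov~\cite{GP}.

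\section{The quadratic relation for deformed equations}
\label{sec.deformed}

By a \emph{datum} we mean a symmetric rational $N\times N$ matrix $A$, not
necessarily definite, a subgroup $\Lambda\subset\Z^N$ of finite index with
$A\Lambda\subset\Z^N$, and two vectors $f,f'\in\Z^N$. We put $B=\frac12(Af+f')$.
Let $\calU=(\C\setminus\{0,1\})^N$ and $\T=\operatorname{Hom}(\Lambda,\C^*)$, and
define
$$
\chi:\calU\to\T\,,\qquad
\chi(z)(n)=\prod_{j=1}^N(1-z_j)^{n_j}\,z_j^{-(An)_j}\,.
$$
Write $Z_t=\chi^{-1}(t)$. If $\Lambda=\Z^N$, this is the set of solutions of the
deformed Nahm equations $1-z_j=t_j\prod_kz_k^{A_{jk}}$.

A point $z$ is \emph{nondegenerate} if the matrix $\wtA=A+\diag(z/(1-z))$ is
invertible. At such a point we set
\begin{align}
\delta(z)&=\det(\wtA)\prod_{j=1}^N(1-z_j)^{1-f_j}\,z_j^{-f'_j}\,,\notag\\
\label{eq.Phi}
\Phi_z(h)&=\delta(z)^{-1/2}\;\mathbf I_{\wtA}\Biggl[\exp\Biggl(h^{\frac12}B\cdot x
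-\sum_{j=1}^N\sum_{k+\frac l2>1}\frac{B_k\,x_j^l\,h^{k+\frac l2-1}}{k!\,l!}
\Li_{2-k-l}(z_j)\Biggr)\Biggr].
\end{align}
Here $k,l\ge0$, the $B_k$ are the Bernoulli numbers with $B_1=-\frac12$, and
$$
\mathbf I_H[F]=\exp\Bigl(\tfrac12\sum_{i,j}(H^{-1})_{ij}\,\partial_i\partial_j\Bigr)F\,\Big|_{x=0}
$$
is formal Gaussian integration. The coefficients of the product
$$
P_z(h)=\Phi_z(h)\,\Phi_z(-h)
$$
are rational functions of $z$.

An ideal triangulation of a cusped hyperbolic 3-manifold, with one peripheral
curve chosen on each cusp, gives a datum as follows (see~\cite[Sec.~2.2]{GSW} and
\cite[Sec.~5]{GZ1}). Its gluing equations are $z^{\bA}z''^{\bB}=(-1)^\nu$, where
$z''=1-1/z$, and one can arrange that $\det\bB\neq0$. We take
$$
A=I-\bB^{-1}\bA\,,\qquad\Lambda=\bB^t\Z^N,
$$
and let $f,f'$ be the first two vectors of a flattening, so that
$2B=(1,\dots,1)^t-\bB^{-1}\nu$. The solutions of the gluing equations form a fiber
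$Z_{t_0}$. The series~\eqref{eq.Phi} is that of~\cite{DG,GSW}, up to a factor
$c\,e^{c'h}$ with $c$ and $c'$ independent of $z$.

To state our hypothesis we need the tropical version of $\chi$. As $z$ tends to
$0$, $1$ or $\infty$, the point $(\log|z|,\log|1-z|)$ goes to infinity in the
direction
$$
e^0=(-1,0)\,,\qquad e^1=(0,-1)\,,\qquad e^\infty=(1,1)
$$
respectively. For $p\in\{0,1,\infty\}^N$ define a linear map $L_p:\R^N\to\R^N$ by
$$
L_p(s)=v-Au\,,\qquad\text{where }\;(u_j,v_j)=s_j\,e^{p_j}.
$$
We call a datum \emph{angled} if there are vectors
$\th^0,\th^1,\th^\infty\in\R_{\ge0}^N$ such that
\begin{itemize}
\item[(i)] $\th^0_j+\th^1_j+\th^\infty_j=1$ for all $j$, \ $2B=A\th^1+\th^0$, \ and
$\th^1\notin\Z^N$;
\item[(ii)] $L_p(s)\neq0$ for every $p$ and every nonzero $s\in\R^N_{\ge0}$
supported on $\{j:\th_j^{p_j}=0\}$.
\end{itemize}
Condition (ii) is empty if all the $\th^p_j$ are positive, as they are for the
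angles of a geometric triangulation divided by $\pi$. Geometric triangulations
are not known to exist in general, but we do not need them.

\begin{proposition}
\label{prop.EP}
Every orientable cusped hyperbolic 3-manifold has an ideal triangulation whose
datum is angled, for every choice of peripheral curves.
\end{proposition}

\begin{theorem}
\label{thm.1}
Consider an angled datum.

\noindent{\rm(a)} For all $t$ in a nonempty Zariski open subset of $\T$, the set
$Z_t$ is finite, its points are nondegenerate, and
\be
\label{eq.thm1}
\sum_{z\in Z_t}\Phi_z(h)\,\Phi_z(-h)\;=\;0\qquad\text{in }\C[[h]]\,.
\ee
{\rm(b)} Suppose that all points of $Z_{t_0}$ are nondegenerate. For $t$ near
$t_0$, let $E_t\subset Z_t$ consist of the points that are not close to $Z_{t_0}$.
These leave every compact subset of $\calU$ as $t\to t_0$, and coefficientwise
$$
\sum_{z\in Z_{t_0}}P_z(h)\;=\;-\lim_{t\to t_0}\;\sum_{z\in E_t}P_z(h)\,,
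$$
the limit being taken in the open set of {\rm(a)}. In particular,
\eqref{eq.thm1} holds at $t_0$ if no $L_p$ vanishes at a nonzero point of
$\R_{\ge0}^N$.
\end{theorem}

\section{A knot for which the quadratic relation fails}
\label{sec.knot}

A tangle has two ends on the left and two on the right. Let $a,b$ be the meridians
at its upper and lower left ends and $a',b'$ those at its upper and lower right
ends, with all four ends oriented from left to right, so that $ab=a'b'$. We
normalize slopes on the boundary sphere by giving the loops $ab$, $aa'^{-1}$ and
$ab'^{-1}$ the slopes $\infty$, $0$ and $1$. The rational tangle in which the loop
of slope $r$ bounds a disk is denoted by $[r]$, and $+$ denotes the horizontal sum
of tangles. Put
$$
T_1=[1/3]+[1/3]\,,\qquad T_2=[1/2]+[1/3]\,.
$$
Let $K\subset S^3$ be obtained by gluing $T_1$ to $T_2$ by an orientation
reversing homeomorphism of the four-punctured sphere that fixes the slope $0$ and
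exchanges the slopes $\infty$ and $1$. Any such homeomorphism may be used.

The strands of $T_1$ pair its four ends as those of $[0]$ do, and the strands of
$T_2$ pair them as those of $[\infty]$ do. Hence $K$ is a knot. It is arborescent,
and it is neither a two-bridge knot nor a Montesinos knot, since it is the union
of two Montesinos tangles whose vertical slopes do not match. Such knots are
hyperbolic, by a theorem of Bonahon and Siebenmann (see~\cite{FG,Wu}). The
determinant of $K$ is 51. We believe that it is the knot $9_{29}$ of the tables,
but we make no use of this.

A representation $\sigma:\pi_1(S^3\setminus K)\to\SL_2(\C)$ is \emph{parabolic} if
meridians have trace 2. We call it \emph{nondegenerate} if it is regular with
respect to the meridian in the sense of Porti~\cite{Po}. It then has an adjoint
torsion $\tau_\sigma\in\C^*$ with respect to the meridian, defined up to sign.
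Define four polynomials by
\begin{align*}
Q(u)&=u^8-u^7-3u^6+2u^5+3u^4-2u-1\,,\\
R(u)&=u^{10}-4u^8-u^7+5u^6+3u^5+12u^4-18u^3-7u^2+11u-4\,,\\
S(u)&=3u^3-u^2-2u+1\,,\\
Y(u)&=u^6-10u^5+17u^4-12u^2+6u-1\,.
\end{align*}

\begin{proposition}
\label{prop.list}
Up to conjugation, $K$ has exactly 27 irreducible parabolic representations, and
all of them are nondegenerate. There are two for each root $u$ of $Q$, one for
each root $u$ of $R$, and one more. For a nonzero constant $\kappa$, the number
$\pm\kappa/\tau_\sigma$ equals
\be
\label{eq.values}
\frac{u(u-1)^2}{S(u)\,Q'(u)}\,,\qquad
\frac{Y(u)}{(u+1)\,S(u)\,R'(u)}\,,\qquad\frac18
\ee
in these three cases respectively.
\end{proposition}

The sign of $\Phi_\sigma(0)^2$ depends on conventions, and one might hope to
rescue~\eqref{eq.quad} by changing them. The next theorem excludes this.

\begin{theorem}
\label{thm.2}
For every choice of 27 signs $\ve_\sigma=\pm1$ we have
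$$
\sum_\sigma\frac{\ve_\sigma}{\tau_\sigma}\;\neq\;0\,,
$$
where $\sigma$ runs over the irreducible parabolic representations of $K$. Hence
the quadratic relation~\eqref{eq.quad} is false for the hyperbolic knot $K$.
\end{theorem}

\section{Proof of the deformed relation}
\label{sec.proof1}

\subsection{A formula for $P_z(h)$}

Choose local logarithms $u=\log z$ and $v=\log(1-z)$, and put $c=v-Au$. Then
$\chi(z)(n)=e^{n\cdot c}$ and $dc=-\wtA\,du$, so $c$ is a system of local
coordinates near every nondegenerate point. For $m\in\Z$ define
$$
\pi_m(z)=\prod_{k=1}^{m-1}(1-e^{kh}z)\quad(m\ge1)\,,\qquad
\pi_m(z)=\prod_{k=m}^{0}(1-e^{kh}z)^{-1}\quad(m\le0)\,,
$$
and for $m\in\Z^N$ define
\be
\label{eq.kernel}
G(m,z)=e^{h(B\cdot m-\frac12m^tAm)}\prod_{j=1}^N\pi_{m_j}(z_j)\,(1-z_j)^{1-m_j}\,.
\ee
Each coefficient of $G$ as a power series in $h$ is a polynomial in $m$, as we
will see in a moment. We write $G=\sum_kG_k(z)\,m^k$, where $k$ is a multi-index.

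\begin{lemma}
\label{lem.product}
Near a nondegenerate point we have
$P_z(h)=\sum_k\,(f-\partial_c)^k\bigl(G_k(z)/\delta(z)\bigr)$.
\end{lemma}

\begin{proof}
Let $\Psi(u,h)=\exp\bigl(-\sum_{k\ge0}B_kh^{k-1}\Li_{2-k}(e^u)/k!\bigr)$. Replacing
$u$ by $u+mh$ replaces $B_k$ by the Bernoulli polynomial $B_k(m)$. It follows that
$$
\Psi(u+h,h)=(1-e^u)\,\Psi(u,h)\,,\qquad\Psi(u,-h)\,\Psi(u+h,h)=1\,,
$$
and that $\Psi(u+mh,h)\Psi(u,-h)=\pi_m(e^u)$ for integers $m$. It also follows that
the coefficients of $G$ are polynomials in $m$.

Put
$$
J(u,h)=\exp\Bigl(-\frac{\frac12u^tAu+c\cdot u}{h}+B\cdot u\Bigr)
\prod_j\Psi(u_j,h)\,,
$$
where now $c$ is a parameter. The gradient of the phase of $J$ is
$g(u)=Au+c-\log(1-e^u)$. At the critical point we have
$$
\frac{e^{2B\cdot u}}{\det(\wtA)\prod_j(1-z_j)}=\frac{e^{-f\cdot c}}{\delta(z)}\,.
$$
Comparing with~\eqref{eq.Phi}, we see that $e^{-f\cdot c}P_z(h)$ is the formal
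stationary phase expansion of $\iint J(u',h)J(u,-h)\,du'\,du$, with the Gaussian
constant removed. Substitute $u'=u+y$ and $y=hm$. The integrand becomes
$$
e^{-y\cdot g(u)/h}\;\frac{e^{2B\cdot u}}{\prod_j(1-z_j)}\;G(y/h,z)\,,
\qquad z=e^u.
$$

The full phase is $y\cdot g(u)+r(y,u)$ with $r=O(y^2)$, and in the last formula
$e^{-r/h}$ has been expanded as part of $G$. This is legitimate. Indeed, the phase
$y\cdot g+\lambda r$ has the same critical point and the same Hessian determinant
for all $\lambda$. Each coefficient of its stationary phase expansion is therefore
a polynomial in $\lambda$, and is given by its Taylor series at $\lambda=0$.

For the phase $y\cdot g(u)$ and an amplitude $F(u)$ independent of $y$, the
expansion is exactly the value of $F/\det\wtA$ at the critical point, as one sees
in the coordinates $(y,g)$. Multiplying the integrand by $m^k$ amounts to applying
$(-\partial_c)^k$. Hence
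$e^{-f\cdot c}P_z=\sum_k(-\partial_c)^k(e^{-f\cdot c}G_k/\delta)$, which is the
claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}

The matrix $\wtA$ is invertible for generic $z$. Hence $\chi$ is a finite
unramified covering over a nonempty Zariski open subset of $\T$, and the
coefficients of $\Sigma(t)=\sum_{z\in Z_t}P_z(h)$ are rational functions of $t$. We
will show that all Fourier coefficients of $\Sigma$ vanish on one suitable compact
torus.

Choose $r\in\R^N$ outside the images of the singular maps $L_p$ and outside the
images under all $L_p$ of the coordinate hyperplanes. Let $\mathcal P$ be the set
of $p$ with $r\in L_p(\R_{>0}^N)$. Let $\T_\lambda\subset\T$ be the torus
$\Re c=\lambda r$, and let $\gamma_0,\gamma_1,\gamma_\infty$ be small positively
oriented loops around $0,1,\infty$.

\smallskip\noindent
{\bf Claim 1:} For large $\lambda$, the map $\chi$ is a finite unramified covering
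over a neighborhood of $\T_\lambda$, and the cycle $\Gamma=\chi^{-1}(\T_\lambda)$
is homologous in $\calU$ to
$$
\pm\sum_{p\in\mathcal P}\sgn(\det L_p)\;\gamma_{p_1}\times\dots\times\gamma_{p_N}\,.
$$

The point $(\log|z_j|,\log|1-z_j|)$ is always within a bounded distance of one of
the three rays $\R_{\ge0}\,e^p$. Hence for every $z\in\calU$ there are $p$ and
$s\in\R_{\ge0}^N$ with
\be
\label{eq.trop}
(\log|z_j|,\log|1-z_j|)=s_je^{p_j}+O(1)\,,\qquad\Re c=L_p(s)+O(1)\,.
\ee
If $\Re c=\lambda r+O(1)$ and $\lambda$ is large, the choice of $r$ forces
$p\in\mathcal P$ and $s=\lambda L_p^{-1}r+O(1)$. So all $z_j$ are close to $p_j$.
Let $x_j$ be the local coordinate $z_j$, $1-z_j$ or $1/z_j$ at $p_j$. Then
$c=-L_p(\log x)+\mathrm{const}+O(|x|)$. By the implicit function theorem, the part
of $\Gamma$ near $p$ is a graph over the torus of the arguments of the $x_j$. On it
$\chi$ is a local diffeomorphism with sign $(-1)^N\sgn\det L_p$. This proves
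Claim~1.

\smallskip\noindent
{\bf Claim 2:} Let $n\in\Lambda$ and $m=f+n$. Put $k^0=2B-Am$, $k^1=m$ and
$k^\infty_j=1-k^0_j-k^1_j$. These are integer vectors, and
\be
\label{eq.fourier}
\int_{\T_\lambda}\Sigma(t)\,e^{n\cdot c}\,dc
=\pm\,e^{h(B\cdot m-\frac12m^tAm)}\int_\Gamma\omega_1\wedge\dots\wedge\omega_N\,,
\qquad\omega_j=z_j^{k^0_j}\,\pi_{m_j}(z_j)\,\frac{dz_j}{z_j}\,.
\ee

Indeed, $k^0=f'-An$ is integral. Use Lemma~\ref{lem.product} and integrate by
parts on $\T_\lambda$. This replaces $f-\partial_c$ by $m$, so the left side equals
$\int_\Gamma G(m,z)\,e^{n\cdot c}\,dc/\delta$. Now insert~\eqref{eq.kernel},
$e^{n\cdot c}=(1-z)^nz^{-An}$ and $dc=\pm\det(\wtA)\prod dz_j/z_j$.

\smallskip\noindent
{\bf Claim 3:} The right side of~\eqref{eq.fourier} is zero.

Each coefficient of $\omega_j$ as a series in $h$ is a rational form with poles
only at $0$, $1$ and $\infty$. From the definition of $\pi_m$, it is regular at
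$p\in\{0,1,\infty\}$ if $k_j^p\ge1$. Since the three integers $k^p_j$ add up to 1,
at least one of them is positive. If two of them are positive for some $j$, then
all residues of $\omega_j$ vanish, and we are done by Claim~1.

Otherwise, for each $j$ there are exactly two punctures $p_j^+$ and $p_j^-$ with
$k_j^p\le0$, and the residues of $\omega_j$ at these two are opposite. By Claim~1
the integral is $\pm\prod_j(2\pi i\Res_{p_j^+}\omega_j)$ times
\be
\label{eq.degree}
\sum_{\ve\in\{\pm\}^N,\;p^\ve\in\mathcal P}\ve_1\cdots\ve_N\,\sgn\det L_{p^\ve}\,,
\ee
where $p^\ve=(p_1^{\ve_1},\dots,p_N^{\ve_N})$. Define a continuous piecewise linear
map $L:\R^N\to\R^N$ by $L(s)=L_{p^\ve}(|s_1|,\dots,|s_N|)$ on the orthant with signs
$\ve$. Then~\eqref{eq.degree} is the signed number of preimages of $r$ under $L$.

Put $y=m-\th^1$, which is nonzero by (i). Again by (i) we have $Ay=\th^0-k^0$, and
checking the three directions $e^p$ gives
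$$
y\cdot L_p(s)=\sum_j\bigl(\th_j^{p_j}-k_j^{p_j}\bigr)\,s_j\,.
$$
For $p=p^\ve$ and $s\ge0$ every term on the right is nonnegative. Thus the image
of $L$ lies in a half-space. Moreover, if $L(s)=0$ then $s$ is supported where
$\th_j^{p_j}=0$, so $s=0$ by (ii). As $L$ is positively homogeneous, it is proper.
A proper map that is not surjective has degree zero, so~\eqref{eq.degree}
vanishes. This proves Claim~3.

\smallskip
By Claims 1--3, $\Sigma$ is holomorphic near $\T_\lambda$ and vanishes on it. Hence
it vanishes identically, which proves (a).

For (b), each point of the finite set $Z_{t_0}$ deforms to exactly one point of
$Z_t$, and $P_z$ varies continuously there. Any other points of $Z_t$ have no
accumulation point in $\calU$ as $t\to t_0$. The formula therefore follows
from~(a). If no $L_p$ vanishes on $\R_{\ge0}^N\setminus\{0\}$, then $\chi$ is proper
by~\eqref{eq.trop}, and $E_t$ is empty for $t$ near $t_0$.
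\qed

\subsection{Proof of Proposition~\ref{prop.EP}}

We use the standard subdivision of the Epstein--Penner decomposition
(see~\cite{EP,HRS} and \cite[Sec.~2.3]{GSW}). Each ideal polyhedron is cut into
ideal tetrahedra of positive volume. Where the two triangulations of a face
disagree, one inserts a stack of flat tetrahedra, each of which flips a diagonal.
A flat tetrahedron has angle $\pi$ at its bottom and top diagonals and angle 0 at
its other four edges.

Let $\pi\th^1_j$, $\pi\th^0_j$, $\pi\th^\infty_j$ be the angles of the complete
structure at the edges with shapes $z_j$, $1/(1-z_j)$, $1-1/z_j$. Thus $\pi\th_j^p$
is the angle at the two edges whose shape tends to 1 as $z_j\to p$. The imaginary
parts of the logarithmic gluing equations read $\bA\th^1+\bB\th^\infty=\nu$, which
is $2B=A\th^1+\th^0$. Some tetrahedron is not flat, so (i) holds.

Suppose that $s$ violates (ii). Then $s$ is supported on flat tetrahedra. Give the
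three shapes of the $j$th tetrahedron the logarithmic absolute values prescribed
by $s_je^{p_j}$. These are $0$ at the two edges with angle $\pi\th_j^{p_j}$ and
$\pm s_j$ at the other four. The equation $L_p(s)=0$ implies that they add up to
zero around every edge.

Take a stack that meets the support of $s$, and the lowest tetrahedron $j$ in it
with $s_j>0$. Its bottom diagonal has angle $\pi$, so it receives $\pm s_j$ from
this tetrahedron. This edge lies in the interior of the face, so it meets no other
stack, and it meets no higher tetrahedron of this stack. Hence the sum around it
is $\pm s_j\neq0$, a contradiction.
\qed

\section{Proof of the counterexample}
\label{sec.proof2}

\subsection{Coordinates on the four-punctured sphere}

Let $\la\;,\;\ra$ be the determinant on $\C^2$. Every element of $\SL_2(\C)$ of trace
2 has the form $t_v:w\mapsto w+\la v,w\ra v$, with $v$ unique up to sign. We call
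$v$ its vector. We have
$$
t_v^{-1}=t_{iv}\,,\qquad g\,t_v\,g^{-1}=t_{gv}\,,\qquad\tr(t_vt_w)=2-\la v,w\ra^2.
$$
We only consider representations in which every meridian has trace 2 and is
different from the identity, and we use the same letter for a loop and its image.
Two meridians commute if and only if their product has trace 2. Put
$$
X=2-\tr(ab)\,,\qquad X_0=2-\tr(aa'^{-1})\,,\qquad X_1=2-\tr(ab'^{-1})\,.
$$
A representation of the sphere is abelian if these three numbers vanish, and
irreducible otherwise.

Suppose that $X\neq0$. Then the pairs $(a,b)$ and $(a',b')$ are irreducible and have
the same traces. So the second is conjugate to the first by an element $g$, unique
up to scalars, which commutes with $\gamma=ab$. Hence $g$ is proportional to
$\rho+(\gamma-1)$ for a unique $\rho\in\C\cup\{\infty\}$, and $(X,\rho)$ determines
the representation. The determinant of $\rho+(\gamma-1)$ is
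$$
n=\rho^2-X\rho+X\,.
$$
If $v_1,v_2$ are the vectors of $a,b$, then $\la v_1,(\gamma-1)v_1\ra=-X$ and
$\la v_1,(\gamma-1)v_2\ra=0$. This gives
\be
\label{eq.coords}
X_0=-\frac{X^2}{n}\,,\qquad X_1=-\frac{X\rho^2}{n}\,,\qquad X+X_0+X_1=\rho\,X_0\,.
\ee
Consequently $(X+X_0+X_1)^2=XX_0X_1$, and this also holds when $X=0$, since then
$a$ and $b$ commute, as do $a'$ and $b'$, and either $\gamma=1$ and $X_1=-X_0$, or
the representation is abelian.

In a sum of two tangles the elements $g$ multiply. Since
$(\gamma-1)^2=-X(\gamma-1)-X$, the coordinate of the sum is
\be
\label{eq.add}
\rho=\frac{\rho_1\rho_2-X}{\rho_1+\rho_2-X}\,.
\ee
Finally, the gluing map of $K$ exchanges $X$ with $X_1$ and fixes $X_0$.
By~\eqref{eq.coords} it also fixes $\rho$.

\subsection{The two tangles}
\label{sub.tangles}

The group of $[1/k]$ is free on $a$ and $a'$. Orient both strands downwards. Let
$\xi_0$ and $\xi_{-1}$ be the vectors of $a$ and $a'^{-1}$, and put
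$u=\la\xi_0,\xi_{-1}\ra$. The Wirtinger relations give successive vectors
$\xi_{j+1}=u\xi_j-\xi_{j-1}$, and the vectors of $b^{-1}$ and $b'$ are $\xi_k$ and
$\xi_{k-1}$. Thus $X_0=u^2$ is a free parameter. Calling it $V$ for $k=2$ and $U$ for
$k=3$, we find
\be
\label{eq.rational}
[1/2]:\;(X,\rho)=(-V^2,\,-V)\,,\qquad
[1/3]:\;(X,\rho)=\bigl(-U(U-1)^2,\,-U(U-1)\bigr)\,.
\ee
The representation is abelian if the parameter is zero.

In the Appendix we define volume forms $\mu_1,\mu_2$ on the character curves of
$T_1,T_2$. We compute them here, each up to one constant factor and up to sign.

\smallskip\noindent
{\bf The tangle $T_1$.} Its representations with $X\neq0$ correspond bijectively to
the pairs $(U,U')$ with $X(U)=X(U')\neq0$, where $X(U)=-U(U-1)^2$.
By~\eqref{eq.pairs} the form is $\mu_1=dU/X'(U')$. This curve has two components,
which meet only at $U=U'=1/3$ and are otherwise smooth.

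On the component $U=U'$, Equation~\eqref{eq.add} gives $\rho=(U^2-1)/(U-3)$. This
parametrizes birationally the plane curve
$$
F_+(X,\rho):=X^2+(\rho^3-11\rho^2+16\rho-4)\,X+4\rho^2(3\rho-1)=0\,.
$$
On the other component, let $W=2-U-U'$ be the third root of the cubic equation
$X(\,\cdot\,)=X$. Then $(U-U')^2=W(4-3W)$, and~\eqref{eq.add} gives $\rho=W-1$. So
this component is a double cover of the plane curve
$$
F_-(X,\rho):=X+\rho^2(\rho+1)=0\,,
$$
unramified where $X\neq0$ and $\rho\neq1/3$, and $\mu_1=dW/(U-U')^2$. On the two
components we therefore have $\mu_1=H_\pm\,d\rho/\partial_XF_\pm$, with
\be
\label{eq.H}
H_+=\frac{\rho^2-4\rho+1}{3\rho-1}-\frac{2\rho}{X}\,,\qquad
H_-=\frac1{(\rho+1)(1-3\rho)}\,.
\ee
To check the first formula, put $E=U^4-5U^3+15U^2-7U+4$. Then
$$
H_+=\frac{E}{(U-1)(U-3)(3U-1)}\,,\qquad
\frac{d\rho}{\partial_XF_+}=-\frac{(U-3)\,dU}{E}\,.
$$

\smallskip\noindent
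{\bf The tangle $T_2$.} Here we also need the representations with $X=0$, so we work
with vectors. Let $e$ be the vector of the upper strand joining the two summands,
and choose $e^*$ with $\la e^*,e\ra=1$. Let $v'=s'e+u'e^*$ be the vector of $a$, and
let $v=se+ue^*$ be the vector $\xi_1$ of the summand $[1/3]$. The lower joining
strand has the vector $i(u'v'-e)$ in the summand $[1/2]$, and its inverse has the
vector $(u^2-1)v-ue$ in the summand $[1/3]$. Changing the sign of $v$ if
necessary, the matching condition is
\be
\label{eq.E}
E_1:=u^3-u+u'^2=0\,,\qquad E_2:=(u^2-1)s+u's'-u-1=0\,.
\ee
The parameters of the two summands are $V=-u'^2$ and $U=u^2$. If $u=0$ the
representation is abelian. If $u\neq0$, we use the stabilizer of $e$ to make $s=0$.
This has Jacobian $u$, so that $\mu_2$ is a constant multiple of
$$
2u\;\frac{du\wedge du'\wedge ds'}{dE_1\wedge dE_2}\,,
$$
and we take this as its normalization. Note that $(u',s')$ matters only up to
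sign. There are two components, and~\eqref{eq.E} is transversal on both.

On the first, $u'\neq0$. It is parametrized by $u\neq0,\pm1$, and
$\mu_2=\pm du/(u^2-1)$. Put
$$
V=u^3-u\,,\qquad w=u^2-u-1\,,\qquad\text{so that}\quad1+Vw-w^2=(u-1)^2\,V\,.
$$
Equations~\eqref{eq.coords}--\eqref{eq.rational} give $X=-V^2$, $\rho=V/w$ and
$X_1=V/(u-1)^2$. After applying the gluing map, that is, in the coordinates of
$T_1$, this curve is
\be
\label{eq.main}
X=\frac{V}{(u-1)^2}\,,\qquad\rho=\frac Vw\,,\qquad n=\frac{V}{(u-1)^2\,w^2}\,.
\ee

On the second component, $u'=0$, $u=-1$ and $s'\neq0$. Here $\mu_2=\pm ds'/s'$, and
$(X,X_0,X_1)=(0,s'^2,-s'^2)$. In the coordinates of $T_1$ this is the line
\be
\label{eq.line}
\rho=0\,,\qquad X\neq0\,,\qquad\mu_2=\pm\frac{dX}{2X}\,,
\ee
with one representation for each value of $X$.

\subsection{Proof of Proposition~\ref{prop.list}}

Let $\sigma$ be an irreducible parabolic representation of $K$.

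\smallskip\noindent
{\bf Claim 1:} The restriction of $\sigma$ to $T_2$ is not abelian.

Suppose that it is. The two left ends of $T_2$ lie on the same strand, so its loop
of slope $\infty$ maps to 1. In $T_1$ this says that $ab'^{-1}=1$. Moreover the
boundary representation of $T_1$ is abelian, so $X=0$ and $U,U'\in\{0,1\}$. Let $m$
be the meridian of the upper strand joining the two summands of $T_1$.

If $U=U'=0$, then $\sigma$ is abelian. If exactly one of $U,U'$ is 1, then exactly
one of $a,a'$ commutes with $m$, so $a$ and $a'$ do not commute. Both cases are
impossible.

Finally let $U=U'=1$. The element $\gamma$ has trace 2 and commutes with the
noncommuting elements $a$ and $m$, so $\gamma=1$. The commuting elements $a$ and $a'$
satisfy $\tr(am^{-1})=1=\tr(a'm^{-1})$, so $a=a'$. Hence $b'=a^{-1}$ and
$ab'^{-1}=a^2\neq1$. This contradiction proves Claim~1.

\smallskip
By Claim~1, the restriction of $\sigma$ to the sphere lies on~\eqref{eq.main} or
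on~\eqref{eq.line}. In particular $X\neq0$ in the coordinates of $T_1$, and the
restriction is irreducible. So the representations $\sigma$ correspond bijectively
to pairs of representations of $T_1$ and $T_2$ with the same $(X,\rho)$.

We first dispose of $\rho=\infty$. On~\eqref{eq.main} this means $w=0$, and then
$X=u^4>0$. On $T_1$ it means $U=U'=3$, and then $X=-12$. So this case does not
occur.

Substituting~\eqref{eq.main} into $F_\pm$ gives
\be
\label{eq.subst}
F_-=\frac{V\,Q}{(u-1)^2\,w^3}\,,\qquad F_+=\frac{V\,R}{(u-1)^3\,w^3}\,,
\ee
where
\begin{align}
\label{eq.Q}
Q&=w^3+(u-1)^2\,V\,(V+w)\,,\\
\label{eq.R}
R&=u(u+1)\,w^3+(u-1)(V^3-11V^2w+16Vw^2-4w^3)+4(u-1)^3\,V\,(3V-w)\,.
\end{align}
These are the polynomials of Section~\ref{sec.knot}. We also have
\be
\label{eq.SY}
S=3V-w\,,\qquad Y=V^2-4Vw+w^2-2(u-1)^2S\,.
\ee

\smallskip\noindent
{\bf Claim 2:} The polynomials $Q$ and $R$ have simple roots, and none of these is a
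root of $VwS$. At each root $u$ of $Q$ the numbers $Q'(u)$ and $S(u)$ are 2-adic
units, and likewise for $R$.

Modulo 2 we have
\be
\label{eq.mod2}
Q\equiv u^8+u^7+u^6+u^4+1\,,\qquad R\equiv u(u+1)\,Q\,,\qquad S\equiv u^3+u^2+1\,.
\ee
Thus $Q'\equiv u^6$ and $Q(0)\equiv Q(1)\equiv1$, so $Q$ and $R$ are separable
modulo~2. The polynomial $S$ is irreducible modulo 2, and $Q\equiv u+1$ modulo
$(2,S)$. This proves the assertions about $Q'$, $R'$ and $S$. Neither $Q$ nor $R$
vanishes at $0$ or $\pm1$. If $w=0$, then $Q=(u-1)^2V^2$ and
$R=(u-1)V^2\bigl(V+12(u-1)^2\bigr)$, and these are nonzero. This proves Claim~2.

\smallskip
It follows that~\eqref{eq.main} meets the curves $F_\pm=0$ transversally, at smooth
points where $\rho\neq1/3$. Each root of $Q$ gives two representations and each
root of $R$ gives one. The line~\eqref{eq.line} does not meet $F_-=0$. It meets the
component $U=U'$ only at $U=-1$, where $X=n=4$ and $d\rho/dU=\frac12$, so this
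intersection is transversal too. We have found $16+10+1=27$ representations, and
by Lemma~\ref{lem.torsion} all of them are nondegenerate.

The same lemma gives their torsions. We have $\Omega=dX\wedge d\rho/n$, so at a root
of $Q$ or $R$
$$
\pm\frac{\kappa}{\tau_\sigma}=\frac{n\,H_\pm}{(u^2-1)\,dF_\pm/du}\,.
$$
At a root of $Q$, Equations~\eqref{eq.H}, \eqref{eq.main} and~\eqref{eq.subst} give
$$
\frac{n}{dF_-/du}=\frac{w}{Q'}\,,\qquad H_-=-\frac{w^2}{(V+w)\,S}\,,
$$
while $w^3=-(u-1)^2V(V+w)$ by~\eqref{eq.Q}. This yields the first value
in~\eqref{eq.values}. At a root of $R$ they give, together with~\eqref{eq.SY},
$$
\frac{n}{dF_+/du}=\frac{(u-1)\,w}{R'}\,,\qquad H_+=\frac{Y}{w\,S}\,,
$$
which yields the second value. At the last representation,
$\mu_1(\partial_U)$, $\mu_2(\partial_X)$ and $\Omega(\partial_U,\partial_X)$ are all
equal to $\pm\frac18$, which yields the third.
\qed

\subsection{Proof of Theorem~\ref{thm.2}}

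Let $t_1,\dots,t_{26}$ be the values of the first two expressions
in~\eqref{eq.values}, with each value of the first one listed twice. Their sum is
the sum of the residues, at the roots of $Q$ and $R$, of the form
$$
\eta=\Bigl(\frac{2u(u-1)^2}{S\,Q}+\frac{Y}{(u+1)\,S\,R}\Bigr)\,du\,.
$$
This form is regular at infinity. It is also regular at the roots of $S$, which
are simple. Indeed, at such a root $w=3V$, and~\eqref{eq.Q}--\eqref{eq.SY} give
$R=u(u+1)Q$ and $Y=-2V^2$, so that
$$
2u(u-1)^2(u+1)\,R+Y\,Q=0\,.
$$
The only remaining pole is $u=-1$, where $Y=9$, $S=-1$ and $R=8$. By the residue
theorem,
\be
\label{eq.98}
t_1+\dots+t_{26}=\frac98\,.
\ee

Embed $\overline\Q$ in $\overline\Q_2$, and let $\calO$ be the ring of integers of
the latter. By Claim~2 above, $t_i\in\calO$ unless $t_i$ comes from a root of $R$ at
which $u+1$ is not a unit. By~\eqref{eq.mod2} there is exactly one such root. Let
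it correspond to $t_1$.

Now consider any sum $\ve_0/8+\sum_{i=1}^{26}\ve_it_i$ with signs $\ve_i$. We may
assume that $\ve_1=1$. Changing any of the signs $\ve_2,\dots,\ve_{26}$ changes the
sum by an element of $2\calO$. So by~\eqref{eq.98} the sum lies in
$$
\frac{9+\ve_0}{8}+2\calO\,,
$$
that is, in $1+2\calO$ or in $\frac54+2\calO$. Neither set contains 0.
\qed

\begin{remark}
The same argument shows that the sum remains nonzero if we omit the last
representation, or the sixteen that come from $Q$, or all seventeen.
\end{remark}

\section{Representations at infinity}
\label{sec.infinity}

The proof of Theorem~\ref{thm.2} shows where the missing term is. The pole $u=-1$
of $\eta$ is the point at which the two components~\eqref{eq.main}
and~\eqref{eq.line} of $T_2$ meet. There $s'=0$, so one strand of $T_2$ has trivial
meridians, and the boundary representation is abelian. The tangle $T_1$ also has
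an irreducible representation with abelian boundary, namely the one with $U=U'=1$
that appeared in Claim~1. The two boundary representations have the same
character but are not conjugate. The pair is therefore a point of intersection of
the two character curves that is not a representation of the knot group. The
residue theorem counts it, and the sum~\eqref{eq.quad} does not.

In terms of triangulations, suppose that the gluing equations of an angled
triangulation of $K$ have exactly 27 solutions, one for each representation. By
the theorem of Ming and Wu~\cite{MW}, $\delta$ is then a constant multiple of
$\pm\tau_\sigma$ at these solutions. Theorems~\ref{thm.1}(b) and~\ref{thm.2} show that
further solutions appear as soon as the equations are deformed, and that their
total contribution has a finite nonzero limit as they return to infinity.

Two questions remain open. We have not determined the class of knots for
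which~\eqref{eq.quad} holds. The condition in Theorem~\ref{thm.1}(b) is sufficient,
but we expect the relation to hold more widely, for instance for knots without
closed essential surfaces. Secondly, Theorem~\ref{thm.2} concerns only meridians of
trace 2, and does not decide the conjecture of~\cite{GKY} for generic trace.

\appendix
\section{The adjoint torsion of a union of two tangles}
\label{sec.torsion}

In this appendix we derive the gluing formula used in Section~\ref{sec.proof2}. It
is a form of the multiplicativity of Reidemeister torsion~\cite{Mi,Po}.

Give the nontrivial unipotent conjugacy class of $\SL_2(\C)$ the invariant area form
$d^2v$, where $v$ is the vector of an element, and fix an invariant volume form $dg$
on $\SL_2(\C)$. The representations of a tangle are given by one vector for each arc
of a diagram and one vector equation for each crossing. Where these equations are
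transversal, the quotient of the volume forms on source and target is a volume
form on the solution set. At an irreducible representation we divide it by $dg$ and
obtain a 1-form $\mu$ on the character curve. Eliminating an arc by means of a
crossing has Jacobian 1, and reversing a strand changes only the sign. So $\mu$ can
be computed from the reduced equations of Section~\ref{sub.tangles}. In the same
way, the equation $ab=a'b'$ defines a 2-form $\Omega$ on the character surface of
the sphere.

For an irreducible pair of meridians with vectors $v_1,v_2$, we have
\be
\label{eq.pairs}
d^2v_1\,d^2v_2=\mathrm{const}\cdot d\bigl(\la v_1,v_2\ra^2\bigr)\,dg\,.
\ee
The representations of a sum of two tangles form the fiber product of those of the
summands over such pairs. This gives the formula for $\mu_1$ used above.

For $\Omega$, let $\lambda$ be an eigenvalue of $\gamma=ab$ and let $\zeta$ be the
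corresponding eigenvalue of an element of its centralizer. Weyl's integration
formula and~\eqref{eq.pairs} show that the pairs $(a',b')$ with product $\gamma$
carry the form $\mathrm{const}\cdot d\log\zeta/(\lambda-\lambda^{-1})$. For the
element proportional to $\rho+(\gamma-1)$ we have
$\zeta^2=(\rho+\lambda-1)/(\rho+\lambda^{-1}-1)$. Hence, after scaling by a constant,
$$
\Omega=\frac{dX\wedge d\rho}{n}\,.
$$
By continuity this holds wherever $X\neq0$ and $\rho$ is finite.

\begin{lemma}
\label{lem.torsion}
Let $\sigma$ be a parabolic representation of $K=T_1\cup T_2$ whose restriction to
the sphere is irreducible, and at which the equations of both tangles are
transversal. Let $e_1,e_2$ be nonzero tangent vectors to the two character curves.
If $\Omega(e_1,e_2)\neq0$, then $\sigma$ is nondegenerate and
$$
\frac{\kappa}{\tau_\sigma}=\pm\,\frac{\mu_1(e_1)\,\mu_2(e_2)}{\Omega(e_1,e_2)}\,,
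$$
where $\kappa\neq0$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
Take a diagram of $K$ with $d$ arcs and $d$ crossings. The Wirtinger complex,
including the 3-cell that expresses the relation among the relators, computes the
torsion of the knot exterior. Its cochain complex $C$ with coefficients in
$\frg=\mathfrak{sl}_2(\C)$, twisted by $\Ad\sigma$, is
$\frg\to\frg^d\to\frg^d\to\frg$.

For each Wirtinger generator $x_i$ put $N_i=\sigma(x_i)-1\in\frg$. Its orthogonal
complement for the trace form is the image of $\Ad\sigma(x_i)-1$, which is the
tangent space to the conjugacy class. The differential of a cochain $(c_i)$ on the
relator $x_jx_ix_j^{-1}x_k^{-1}$ is
$$
(1-\Ad\sigma(x_k))\,c_j+\Ad\sigma(x_j)\,c_i-c_k\,.
$$
Its pairing with $N_k$ is $\tr(N_ic_i)-\tr(N_kc_k)$, and the same holds at crossings
of the other sign. So pairing with the $N_i$ maps $C$ onto the cellular cochain
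complex $\C^d\to\C^d$ of the circle $K$, placed in degrees 1 and 2. Let $C'$ be the
kernel. The volume form that $N_i^\perp$ inherits is invariant under conjugation,
and so is a fixed multiple of $d^2v$.

If $C'$ is acyclic, then $H^1(C)$ and $H^2(C)$ are one-dimensional. They are
identified with $\C$ by evaluation on the meridian and on the boundary torus
respectively, paired with $N_1$. (For the torus, write the commutator of the
meridian and the longitude as the product of the relators, conjugated by the
initial segments of the longitude.) These are the bases that define $\tau_\sigma$
in~\cite{Po}, and with them the complex of the circle has torsion $\pm1$. Hence
$\sigma$ is nondegenerate and $\tau_\sigma$ is a constant multiple of $\pm$ the
torsion of $C'$.

The same construction gives complexes $C'$ for the two tangles and for the sphere.
They are the linearizations of the equations used above to define $\mu_1$, $\mu_2$
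and $\Omega$. Under our hypotheses their cohomology is concentrated in degree~1,
where it is the tangent space to the character variety, and their torsions are
these volume forms. The Mayer--Vietoris sequence reduces to the map from
$\C e_1\oplus\C e_2$ to the tangent plane of the character surface of the sphere.
This is an isomorphism when $\Omega(e_1,e_2)\neq0$. Then $C'$ is acyclic for $K$,
and by multiplicativity its torsion is the determinant of this map with respect to
$\mu_1\wedge\mu_2$ and $\Omega$.
\end{proof}

\end{document}
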